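\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Algebraic section functions and Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_K(\xi,t)$ be the volume of the slice $K\cap\{x\cdot\xi=t\}$ of a smooth strictly convex body $K\subset\R^n$. Agranovsky proved that an equation $q(\xi)A_K^m+p(\xi,t)=0$ with polynomial coefficients forces $K$ to be an ellipsoid. We give a short proof, valid in all dimensions, whose main tool is the jump formula for Cauchy integrals in one complex variable. The same argument, with one more lemma, shows that no assumption on the dependence on $\xi$ is needed. This confirms a conjecture of Agranovsky for convex bodies.
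\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $K\subset\R^n$, $n\ge2$, be a convex body, that is, a compact convex set with interior points. For $\xi\in\R^n\setminus\{0\}$ its {\it section function}
$$A_K(\xi,t)=\mathrm{Vol}_{n-1}\big(K\cap\{x\cdot\xi=t\}\big)$$
is positive on the open interval with the ends
$$a(\xi)=\min_{x\in K}x\cdot\xi,\qquad b(\xi)=\max_{x\in K}x\cdot\xi .$$
Thus $b$ is the support function of $K$.

For an ellipsoid, $A_K^2$ is proportional on this interval to the polynomial $(b-t)^{n-1}(t-a)^{n-1}$. Several converse statements are known for smooth bodies. The case where $A_K$ itself is a polynomial in $t$ was studied by Agranovsky \cite{A1} and settled by Koldobsky, Merkurjev and Yaskin \cite{KMY}. The case of a polynomial multiplied by the square root of a quadratic polynomial was treated in \cite{AKRY}. Agranovsky \cite[Conjecture 1.1]{A2} conjectured that a smooth body is an ellipsoid as soon as some power of $A_K$ is a polynomial in $t$. In \cite{A3} he proved this for strictly convex bodies when that power depends rationally on $\xi$, and also when $\partial K$ is semialgebraic. Our aim is an elementary proof of the main theorem of \cite{A3}.

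\subsection{Main result}

\begin{theorem}[Agranovsky \cite{A3}]\label{T:main}
Let $K\subset\R^n$ be a strictly convex body with $C^\infty$ boundary. Assume that, for some $m\in\mathbb N$ and some polynomials $q$ and $p$, with $q\not\equiv0$ on $S^{n-1}$,
\begin{equation}\label{E:main}
q(\xi)A_K^m(\xi,t)+p(\xi,t)=0\qquad\text{whenever }\xi\in S^{n-1},\ A_K(\xi,t)>0 .
\end{equation}
Then $\partial K$ is an ellipsoid.
\end{theorem}

The condition on $q$ only excludes the empty equation: if $q=0$ on $S^{n-1}$, then \eqref{E:main} says nothing about $K$.

Our proof also leads to the following statement, which contains the conjecture of \cite{A2} for convex bodies.

\begin{theorem}\label{T:general}
Let $K\subset\R^n$ be a convex body with $C^2$ boundary. Assume that for each $\xi$ in a subset of $S^{n-1}$ of positive measure there is $m\in\mathbb N$ such that $A_K^m(\xi,\cdot)$ is a polynomial on $(a(\xi),b(\xi))$. Then $\partial K$ is an ellipsoid.
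\end{theorem}

\subsection{Motivation and comments}
These questions grew out of Newton's lemma on ovals and Arnold's problem on algebraically integrable bodies; see the survey \cite{ABKVY}.

The proof in \cite{A3} rests on the estimate $\deg_tp\le m(n-1)$. To obtain it, one shows that $\partial K$ is semialgebraic, complexifies it, and follows its hyperplane sections to infinity. This involves Whitney stratifications, Thom's isotopy lemma and a bundle of relative homology groups. Recently Shan \cite{S} solved Arnold's problem for smooth convex bodies. He showed that, for odd $n$, a convex body with smooth semialgebraic boundary and algebraic section function is an ellipsoid. This gives a second route to Theorem \ref{T:main} in odd dimensions, through resolution of singularities, Deligne's semisimplicity theorem and the theorem of \cite{KMY}. We use none of these results. In particular, we do not complexify $\partial K$, and we do not estimate the degree of $p$.

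The following ideas are borrowed. The moment conditions for the Radon transform were used to recognize ellipsoids by Agranovsky \cite{A1,A3} and Boman \cite{B}, and the order of vanishing of $A_K$ at a tangent plane is used in \cite{A1,AKRY,A3}. Continuing an integral analytically by deforming its contour is classical; for volume functions see \cite{V}. Lemma \ref{L:end} follows the method of Pakovich, Roytvarf and Yomdin \cite{PRY}, who study a Cauchy integral of an algebraic function by adding up the branches acquired in crossing the contour. The moment recurrence in Section \ref{S:general} comes from the theory of semiclassical orthogonal polynomials; see, e.g., \cite{MR}. Everything we need from these sources is proved below.

\section{The outline of the proof}

The support function $b(\xi)$ is a zero of the polynomial $A_K^m(\xi,\cdot)$, so it continues to complex $\xi$ as an algebraic function. The key fact is that {\it all its branches take values in the plane convex set}
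$$K\cdot\xi=\{x_1\xi_1+\dots+x_n\xi_n:\ x\in K\}\subset\C .$$
For example, the support function of the unit ball has the branches $\pm(\xi_1^2+\dots+\xi_n^2)^{1/2}$, and these are the foci of the ellipse $K\cdot\xi$.

To prove this fact we start from Fubini's formula
\begin{equation}\label{E:moments}
\int_{a(\xi)}^{b(\xi)}t^kA_K(\xi,t)\,dt=|\xi|\,M_k(\xi),\qquad M_k(\xi)=\int_K(x\cdot\xi)^k\,dx ,
\end{equation}
in which the $M_k$ are polynomials. When $\xi$ becomes complex, the segment $[a,b]$ turns into an arc. Its moments remain proportional to the $M_k(\xi)$, which are the moments of a measure on $K\cdot\xi$ (Section \ref{S:extension}). The jump formula then shows that the endpoint of the arc lies in $K\cdot\xi$, since otherwise $1/2$ would be an algebraic integer (Section \ref{S:Cauchy}).

The theorem follows at once (Section \ref{S:end}). For real $\xi$, the only zeros of $A_K^m$ in $K\cdot\xi=[a,b]$ are $a$ and $b$, so there are at most two branches. They grow at most linearly, and Liouville's theorem shows that $b$ is a linear form plus the square root of a quadratic form.

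\section{Preparations}\label{S:prep}

\subsection{Homogenization}
Equation \eqref{E:main} will be used only through the following property.

\smallskip
\noindent{\bf (P)} {\it There are $m\in\mathbb N$ and a nonzero polynomial $P(\xi,t)$ such that, for every $\xi\in\R^n\setminus\{0\}$ and some number $c(\xi)$, possibly zero,}
$$P(\xi,t)=c(\xi)A_K^m(\xi,t),\qquad a(\xi)<t<b(\xi).$$

To derive (P), note that $p\not\equiv0$ on $S^{n-1}\times\R$. Since $A_K(-\xi,-t)=A_K(\xi,t)$, equation \eqref{E:main} holds separately for the even parts and for the odd parts of $q$ and $p$ with respect to $(\xi,t)$. We may therefore assume that the degrees of all monomials of $p$ have the same parity. Multiplying these monomials by powers of $|\xi|^2$, we get a homogeneous polynomial $P$ equal to $p$ on $S^{n-1}\times\R$. It satisfies (P), because $A_K$ is homogeneous of degree $0$.

From here to the end of Section \ref{S:end}, $K$ is any convex body with $C^2$ boundary that has property (P).

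\subsection{Zeros of the polynomial $P$}\label{S:zeros}
The function $A_K(\xi,\cdot)$ tends to zero at both ends of $(a(\xi),b(\xi))$, unless one of the two supporting hyperplanes meets $K$ in a set of positive $(n-1)$-volume. This happens for at most countably many directions, and never if $K$ is strictly convex. By continuity,
\begin{equation}\label{E:zeros}
P(\xi,a(\xi))=P(\xi,b(\xi))=0,\qquad \xi\in\R^n .
\end{equation}

Regard $P$ as a polynomial in $t$. Let $\Delta(\xi)\not\equiv0$ be the product of $\xi_1$, the leading coefficient of $P$, and the discriminant of the square-free part of $P$. Put
$$\Omega=\{\xi\in\C^n:\Delta(\xi)\ne0\},\qquad \Omega_\R=\Omega\cap\R^n .$$
Then $\Omega$ is connected, $0\notin\Omega$, and $\Omega_\R$ is dense in $\R^n$. Locally in $\Omega$, the zeros of $P(\xi,\cdot)$ are holomorphic functions of $\xi$ which never meet and have constant multiplicities.

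\begin{lemma}\label{L:zeros}
\begin{enumerate}
\item If $\xi\in\Omega_\R$, then the zeros of $P(\xi,\cdot)$ in $[a(\xi),b(\xi)]$ are exactly $a(\xi)$ and $b(\xi)$.
\item There is $\xi_0\in\Omega_\R$ for which the zero $b(\xi_0)$ has multiplicity $m(n-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\Omega_\R$ we have $P(\xi,\cdot)\not\equiv0$, so $c(\xi)\ne0$. Hence (1) follows from \eqref{E:zeros} and the positivity of $A_K$.

Let $x^*$ be a point of $K$ farthest from the origin. The principal curvatures of $\partial K$ at $x^*$ are positive, and $x^*$ is the only maximum point of $x\cdot x^*$ on $K$. Take $\xi_0\in\Omega_\R$ close to the vector $x^*$. Then $x\cdot\xi_0$ attains its maximum on $K$ only near $x^*$, and hence at a single point, where the curvatures are positive. Near that point $\partial K$ lies between two elliptic paraboloids tangent to it there. So the ratio $A_K(\xi_0,t)/(b(\xi_0)-t)^{(n-1)/2}$ stays between two positive constants as $t\uparrow b(\xi_0)$. This proves (2).
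\end{proof}

\section{Analytic extension of the moment conditions}\label{S:extension}

Let $f\not\equiv0$ be a polynomial in one variable. We call a smooth simple arc in $\C$ {\it admissible} for $f$ if it is straight near its two ends, these ends are zeros of $f$, and it contains no other zeros of $f$.

Let $\xi(s)$, $0\le s\le1$, be a smooth path in $\Omega$ from $\xi_0$ to a point $\eta$. Follow the distinct zeros $z_1(s),\dots,z_d(s)$ of $P(\xi(s),\cdot)$ continuously along the path, and number them so that $z_1(0)=a(\xi_0)$ and $z_2(0)=b(\xi_0)$.

\begin{lemma}\label{L:arc}
There exist an arc $\gamma$ from $z_1(1)$ to $z_2(1)$, admissible for $P(\eta,\cdot)$, a continuous branch $w$ of $P(\eta,\cdot)^{1/m}$ on $\gamma$, and a number $\kappa\in\C$ such that
$$\int_\gamma t^kw(t)\,dt=\kappa M_k(\eta),\qquad k=0,1,2,\dots$$
\end{lemma}

\begin{proof}
We let the segment $I=[a(\xi_0),b(\xi_0)]$ move together with the zeros. Choose $\varepsilon>0$ so that $|z_i(s)-z_j(s)|>4\varepsilon$ for all $s$ and all $i\ne j$. Let $\psi$ be a smooth real function on $\C$, equal to $1$ for $|z|\le\varepsilon$ and to $0$ for $|z|\ge2\varepsilon$. The flow $\phi_s$ of the equation
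$$\frac{dz}{ds}=\sum_{j=1}^d z_j'(s)\,\psi(z-z_j(s)),\qquad \phi_0=\mathrm{id},$$
consists of diffeomorphisms of $\C$, and $\phi_s(z_j(0)+v)=z_j(s)+v$ for $|v|\le\varepsilon$. By Lemma \ref{L:zeros}(1), the arc $\phi_s(I)$ is admissible for $P(\xi(s),\cdot)$.

Next we adjust the ends of this arc to nearby values of $\xi$. Fix a small $\delta>0$. For $|\xi-\xi(s)|<\delta$, let $r_j(s,\xi)$ be the zero of $P(\xi,\cdot)$ close to $z_j(s)$. It is holomorphic in $\xi$ and locally independent of $s$. Define a path by
$$\gamma_{s,\xi}(u)=\phi_s(u)+\sum_{j=1}^2\big(r_j(s,\xi)-z_j(s)\big)\,\psi(u-z_j(0)),\qquad u\in I .$$
Its two end pieces are the segments
\begin{equation}\label{E:ends}
\gamma_{s,\xi}(u)=r_j(s,\xi)+u-z_j(0),\qquad |u-z_j(0)|\le\varepsilon,\quad j=1,2 .
\end{equation}
If $\delta$ is small enough, then by compactness the rest of the path stays away from the zeros of $P(\xi,\cdot)$. So $P(\xi,\gamma_{s,\xi}(u))\ne0$ for $u$ in the interior of $I$. These triples $(s,\xi,u)$ form a contractible set, and we choose on it a continuous $m$-th root $w$ of $P(\xi,\gamma_{s,\xi}(u))$. Put
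$$J_k(s,\xi)=\int_{\gamma_{s,\xi}}t^kw\,dt=\int_I\gamma_{s,\xi}(u)^k\,w(s,\xi,u)\,\gamma_{s,\xi}'(u)\,du .$$

The last integrand is bounded and holomorphic in $\xi$, so $J_k$ is holomorphic in $\xi$. If $\xi$ is fixed and $s$ varies slightly, the end pieces \eqref{E:ends} do not move, and the rest of the path moves without meeting a zero. By Cauchy's theorem, $J_k$ does not change. Thus the functions $J_k(s,\cdot)$, $0\le s\le1$, form an analytic continuation along the path $\xi(s)$.

For $s=0$ and real $\xi$ near $\xi_0$, the path $\gamma_{0,\xi}$ is the segment $[a(\xi),b(\xi)]$. On this segment $w$ is a constant multiple of $A_K(\xi,\cdot)$, by (P). Therefore \eqref{E:moments} gives
$$M_0(\xi)\,J_k(s,\xi)=M_k(\xi)\,J_0(s,\xi)$$
for these $s$ and $\xi$. By the uniqueness theorem, this identity extends to complex $\xi$ near $\xi_0$, and then along the path to $s=1$, $\xi=\eta$. It remains to take $\gamma=\phi_1(I)$ and $\kappa=J_0(1,\eta)/\mathrm{Vol}_n(K)$.
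\end{proof}

\section{The Cauchy integral and the endpoint of the arc}\label{S:Cauchy}

Recall the jump formula. Let $\gamma$ be a smooth simple arc, and let $w$ be a continuous function on $\gamma$ which extends holomorphically to a neighborhood of an interior point of $\gamma$. Then the function $z\mapsto\frac1{2\pi i}\int_\gamma\frac{w(t)\,dt}{t-z}$ extends holomorphically to a neighborhood of that point from either side of $\gamma$, and the left extension minus the right one equals $w$. This follows from Cauchy's formula by pushing $\gamma$ slightly to either side.

\begin{lemma}\label{L:end}
Let $\gamma$ be admissible for a polynomial $f$, and let $w$ be a continuous branch of $f^{1/m}$ on $\gamma$. Let $\beta$ be an end of $\gamma$ whose multiplicity as a zero of $f$ is $m\nu/2$, with $\nu$ an integer. Suppose that
\begin{equation}\label{E:equal}
\int_\gamma t^kw(t)\,dt=\int_Dt^k\,d\mu(t),\qquad k=0,1,2,\dots,
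\end{equation}
where $\mu$ is a complex measure on a compact convex set $D\subset\C$. Then $\beta\in D$.
\end{lemma}

\begin{proof}
The function
$$G(z)=\frac1{2\pi i}\int_\gamma\frac{w(t)\,dt}{t-z}-\frac1{2\pi i}\int_D\frac{d\mu(t)}{t-z}$$
is holomorphic outside $\gamma\cup D$. Expanding in powers of $1/z$ and using \eqref{E:equal}, we see that $G=0$ near infinity.

Suppose that $\beta\notin D$. Since $D$ is convex, the rays from $\beta$ that miss $D$ fill an open angle. Among them choose an open ray $R$ which contains no zeros of $f$ and whose direction is a regular value of the map $t\mapsto(t-\beta)/|t-\beta|$ on $\gamma\setminus\{\beta\}$. This is possible by Sard's theorem. Then $R$ meets $\gamma$ transversally, at finitely many points, and these points cut $R$ into intervals.

Let $W$ be a holomorphic branch of $f^{1/m}$ near $R$, and let $\omega=e^{2\pi i/m}$. We claim that on each of these intervals
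\begin{equation}\label{E:N}
G=NW\qquad\text{with a constant }N\in\Z[\omega].
\end{equation}
On the unbounded interval this holds with $N=0$. Near a crossing point we have $w=\omega^jW$ on $\gamma$ for some $j$. By the jump formula, \eqref{E:N} passes to the next interval with $N$ replaced by $N\pm\omega^j$. The claim follows by induction.

Now take a small disc centered at $\beta$ which misses $D$ and the other zeros of $f$, and which meets $\gamma$ along one radius. The branch $W$ and the identity \eqref{E:N} extend from the interval adjacent to $\beta$ to the disc slit along this radius. There $W$ is a branch of $(z-\beta)^{\nu/2}$ times a function holomorphic in the whole disc. So its boundary values on the left and right sides of the slit satisfy $W_-=(-1)^\nu W_+$. Also $W_+=\omega^lw$ for some $l$. The jump formula on the slit gives
$$w=N(W_+-W_-)=\big(1-(-1)^\nu\big)N\omega^l\,w ,$$
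and $w\ne0$ there. If $\nu$ is even, we get $1=0$. If $\nu$ is odd, we get $1/2=N\omega^l\in\Z[\omega]$. This is impossible too, since $\Z[\omega]$ consists of algebraic integers, and a rational algebraic integer belongs to $\Z$.
\end{proof}

\section{End of the proof of Theorem \ref{T:main}}\label{S:end}

\subsection{The branches of the support function}
For $\eta\in\Omega$, let $B(\eta)$ be the set of the values $z_2(1)$ given by all smooth paths in $\Omega$ from $\xi_0$ to $\eta$. Since paths can be prolonged, $B$ is given locally by a fixed collection of the holomorphic zeros of $P$. Hence the number of its elements is constant on $\Omega$, and symmetric polynomials in these elements are holomorphic on $\Omega$.

Multiplicities do not change along a path. So, by Lemma \ref{L:zeros}(2), each element of $B(\eta)$ is a zero of $P(\eta,\cdot)$ of multiplicity $m(n-1)/2$. Apply Lemma \ref{L:end} to the arc from Lemma \ref{L:arc}, with $\nu=n-1$, $D=K\cdot\eta$, and $\mu$ the image of the measure $\kappa\,dx$ on $K$ under the map $x\mapsto x\cdot\eta$. We obtain
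\begin{equation}\label{E:key}
B(\eta)\subset K\cdot\eta,\qquad\eta\in\Omega .
\end{equation}
For real $\xi$ we have $K\cdot\xi=[a(\xi),b(\xi)]$, so Lemma \ref{L:zeros}(1) gives
\begin{equation}\label{E:real}
B(\xi)\subset\{a(\xi),b(\xi)\},\qquad\xi\in\Omega_\R .
\end{equation}
Consequently, $B$ has either one or two elements throughout $\Omega$.

\subsection{Recognizing the ellipsoid}
Write $B(\xi)=\{\beta_1,\beta_2\}$, with $\beta_1=\beta_2$ if there is only one element. The functions
$$L=\frac{\beta_1+\beta_2}2,\qquad Q=\Big(\frac{\beta_1-\beta_2}2\Big)^2$$
are holomorphic on $\Omega$. By \eqref{E:key},
$$|L(\xi)|\le C|\xi|,\qquad |Q(\xi)|\le C^2|\xi|^2,\qquad C=\max_{x\in K}|x| .$$
In particular, they are locally bounded near the hypersurface $\Delta=0$, and by Riemann's extension theorem they extend to entire functions. By the same bounds and Liouville's theorem, $L$ is a linear form and $Q$ is a quadratic form. Both are real on $\R^n$, by \eqref{E:real}.

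Let $y$ be an interior point of $K$. Since $n\ge2$, there is a real $\xi\ne0$ with $L(\xi)=y\cdot\xi$. Then $a<L<b$ at $\xi$, and hence at some point of $\Omega_\R$. In view of \eqref{E:real}, this excludes the case $B=\{L\}$.

Thus $B(\xi)=\{a(\xi),b(\xi)\}$ on $\Omega_\R$. By continuity, $a+b=2L$ and $(b-a)^2=4Q$ on all of $\R^n$. In particular, $Q$ is positive definite. Write $L(\xi)=x_0\cdot\xi$ and $Q(\xi)=|T\xi|^2$, where $T$ is a symmetric positive definite matrix. Then
$$b(\xi)=x_0\cdot\xi+|T\xi| .$$
This is the support function of the ellipsoid $\{x_0+Tx:|x|\le1\}$, which therefore coincides with $K$. This completes the proof of Theorem \ref{T:main}. \qed

\section{Proof of Theorem \ref{T:general}}\label{S:general}

We have shown that a convex body with $C^2$ boundary and property (P) is an ellipsoid. So Theorem \ref{T:general} reduces to the next lemma.

\begin{lemma}
Under the assumptions of Theorem \ref{T:general}, the body $K$ has property {\rm(P)}.
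\end{lemma}

\begin{proof}
Discard the countably many exceptional directions of Section \ref{S:zeros}. Since there are only countably many pairs $(m,d)$, we can fix one such that $A_K^m(\xi,\cdot)$ is a polynomial of degree at most $d$ for a non-null set of the remaining directions. By homogeneity, the same holds for all $\xi$ in a non-null cone $E\subset\R^n\setminus\{0\}$.

For a real $\xi\ne0$ write $A=A_K(\xi,\cdot)$, and consider the following condition on a polynomial $S(t)=\sum_{j=0}^ds_jt^j$:
\begin{equation}\label{E:weak}
\int_a^b\big(mg'S+(m+1)gS'\big)A\,dt=0\qquad\text{for all polynomials }g .
\end{equation}
Taking $g=t^k$ and using \eqref{E:moments}, we see that it is equivalent to the linear system
\begin{equation}\label{E:system}
\sum_{j=0}^d\big(mk+(m+1)j\big)M_{j+k-1}(\xi)\,s_j=0,\qquad k=0,1,2,\dots,
\end{equation}
where $M_{-1}=0$. The coefficients of this system are polynomials in $\xi$.

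If $\xi\in E$, then $S=A^m$ satisfies \eqref{E:weak}, because the integrand equals $m(gSA)'$ and $A$ vanishes at $a$ and $b$. So all minors of order $d+1$ of the system vanish on $E$, and hence vanish identically. Therefore \eqref{E:system} has a nonzero solution in rational functions $s_j(\xi)$. Clearing denominators, we may take them to be polynomials. Put $P(\xi,t)=\sum_js_j(\xi)t^j$.

Now let $\xi\ne0$ be any real vector, and let $S=P(\xi,\cdot)$. Then \eqref{E:weak} holds, and by approximation it holds for all $g\in C^1[a,b]$. On $(a,b)$ the function $A$ is positive and locally Lipschitz, since $A^{1/(n-1)}$ is concave there by Brunn's theorem. Taking $g$ with compact support in $(a,b)$ and integrating by parts, we get $S'A-mSA'=0$ almost everywhere. Thus $S/A^m$ is constant on $(a,b)$, which is property (P).
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item The smoothness of $\partial K$ was used only in Lemma \ref{L:zeros}(2), and only near one boundary point. The parity of $n$ matters only in the last lines of the proof of Lemma \ref{L:end}.

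\item It was suggested in \cite{A3} that convexity might be unnecessary in Theorem \ref{T:main}. This is indeed so when $K$ is the closure of a bounded connected domain with $C^2$ boundary. Let $\widehat K$ be its convex hull. Connectedness gives $0<A_K\le A_{\widehat K}$ on $(a,b)$, so Sections \ref{S:prep}--\ref{S:end} apply, with $D=\widehat K\cdot\eta$, and show that $\widehat K$ is an ellipsoid. All points of $\partial\widehat K$ are extreme, so $\partial\widehat K$ is a component of $\partial K$, and $K$ coincides with $\widehat K$ near it. Hence $A_K(\xi_0,t)=A_{\widehat K}(\xi_0,t)$ for $t$ close to $b(\xi_0)$. Both functions are real-analytic on $(a(\xi_0),b(\xi_0))$, so they agree on the whole interval. Thus $K$ and $\widehat K$ have equal volumes, and $K=\widehat K$.
\end{itemize}

\end{document}
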